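\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Sp}{\mathsf{S}_2}

\title{Minimum Cuts in Two Passes with Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an exact minimum cut of an $m$-edge, $n$-vertex graph with polynomially bounded integer weights can be found with high probability in $O(m\log^3 n)$ time, using only two passes over the edges and $O(n^{3/2})$ words of memory. One pass is known to need $\Omega(n^2)$ bits, and we prove that for two passes our memory bound is optimal up to a constant factor. We also determine the two-pass space complexity for every polynomially bounded maximum weight $W$. Up to logarithmic factors, it is $n\cdot\min\{W^{1/4},\,\max\{n^{1/3},W^{1/5}\},\,n^{1/2}\}$.
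\end{abstract}

\section{Introduction}

A minimum cut of an undirected weighted graph $G$ is a split of its vertices into two nonempty sides that minimizes the weight of the edges between the sides. Karger~\cite{Karger00} showed how to find one in $O(m\log^3 n)$ time with high probability. Bhardwaj, Molina Lovett, and Sandlund~\cite{BMS20} reached the same bound by a short sweep over a heavy-light decomposition. The running time has since been lowered to $O(m\log^2 n)$~\cite{GMW20}, and recent preprints report almost linear and linear time~\cite{GH26,Linear26}. These algorithms work with the whole graph in memory.

In this paper, we strengthen the theorem of~\cite{Karger00,BMS20} with respect to memory. The edges arrive as a stream in arbitrary order. Their weights are positive integers, and the total weight between any two vertices is at most $W\le n^{O(1)}$. The goal is to output a minimum cut and its value. One pass requires $\Omega(n^2)$ bits~\cite{Zelke11}, so two passes are the fewest with which much memory can be saved. For $W=1$, two passes and $\tO(n)$ bits suffice~\cite{RSW18,AD21}.\footnote{A tilde hides factors polylogarithmic in $n$. A word has $O(\log n)$ bits. High probability means $1-n^{-d}$ for any desired constant $d$.} For general weights, we know of no published two-pass algorithm with subquadratic memory.

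We give a two-pass algorithm that uses $O(n^{3/2})$ words and still runs in $O(m\log^3 n)$ time. We then settle how much memory two passes need. Let $\Sp(n,W)$ be the least number of bits with which a randomized two-pass algorithm succeeds with probability $2/3$. We prove that $\Sp(n,W)=\Theta(n^{3/2}\log n)$ for $n^3\le W\le n^{O(1)}$, and that over the whole range
\begin{equation}\label{main}
\Sp(n,W)=\begin{cases}
\tilde\Theta(nW^{1/4}) & \text{if } 1\le W\le n^{4/3},\\
\tilde\Theta(n^{4/3}) & \text{if } n^{4/3}\le W\le n^{5/3},\\
\tilde\Theta(nW^{1/5}) & \text{if } n^{5/3}\le W\le n^{5/2},\\
\tilde\Theta(n^{3/2}) & \text{if } n^{5/2}\le W\le n^{O(1)}.
\end{cases}
\end{equation}

The difficulty is that one pass gives only approximate cut values, and $\Theta(n^2)$ cuts can be nearly minimum. We split the stream into a part that is stored exactly and a remainder whose weight is spread over many neighbors, and we approximate only the remainder. Our main structural lemma shows that this leaves few cuts in doubt. The second pass evaluates them.

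Section~\ref{related} reviews earlier work, and Section~\ref{tools} collects the tools we take from it. Section~\ref{count} proves the structural lemma, and Section~\ref{two} derives the main algorithm. Section~\ref{small} treats small weights. Section~\ref{lower} gives the lower bounds, with an information-theoretic step left to Appendix~\ref{game}. Section~\ref{conclude} concludes.

\section{Related Work}\label{related}

A cut sparsifier~\cite{BK15} can be maintained in one pass~\cite{McGregor14}, which gives a $(1+\epsilon)$-approximate minimum cut in $\tO(n/\epsilon^2)$ space. Ding et al.~\cite{DGL25} improved this to $\tO(n/\epsilon)$ with the spectral sketches of Chu et al.~\cite{CGP18}.

For exact cuts in simple unweighted graphs, Rubinstein, Schramm, and Weinberg~\cite{RSW18} showed that only $O(n)$ edges cross near-minimum cuts with at least two vertices on each side. This yields a two-pass algorithm, which Assadi and Dudeja~\cite{AD21} simplified and brought to $O(n\log n)$ bits. Apers and Lee~\cite{AL21} extended the edge bound to $O(nW)$ for weighted graphs, so this route gives $\tO(nW)$ space. For general weights, Mukhopadhyay and Nanongkai~\cite{MN20} use $\tO(n)$ space and $O(\log n)$ passes. Kenneth-Mordoch and Krauthgamer~\cite{KK25} use $\tO(rn^{1+1/r})$ space and $O(r)$ passes.

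Several known ideas appear in our proofs. The restriction on which tree edges can pair up, and the Monge property of the resulting cut values, are from~\cite{MN20}. The cyclic structure of crossing near-minimum cuts goes back to~\cite{DKL76,Benczur95}. Our split of the stream is the frequent-items summary of Misra and Gries~\cite{MG82}, and our bound on the size of a side of a cut is a weighted form of an observation used in~\cite{KT19}. The lower bound combines arguments for set disjointness~\cite{BJKS04} and augmented indexing~\cite{MNSW98}. It hides a pointer in an intersection, as in~\cite{ACK19}, and stores data in cuts through a Hadamard matrix, as in~\cite{CLL24}.

\section{Overview of Tree Packings and Sketches}\label{tools}

We assume that $n$ is large and that $G$ is connected, which the first pass can check. Write $c(S)$ for the value of the cut with side $S$, and $\lambda$ for the minimum value.

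Let $T$ be a tree on the vertex set $V$. A cut \emph{$2$-respects} $T$ if it crosses at most two edges of $T$. For tree edges $e\ne f$, the vertices \emph{between} $e$ and $f$ are those in the component of $T-e-f$ that touches both edges. They form a side of the unique cut that crosses exactly $e$ and $f$. We call this cut $(e,f)$ and its value $c(e,f)$. Let $c(e)$ be the value of the cut that crosses only $e$. Let $c(e\wedge f)$ be the weight of the edges of $G$ whose path in $T$ contains both $e$ and $f$. Then $c(e,f)=c(e)+c(f)-2c(e\wedge f)$.

\begin{lemma}[Karger~\cite{Karger00}; see also~\cite{BMS20,AL21}]\label{trees}
(a) There is a distribution on spanning trees under which each cut of value at most $\frac54\lambda$ $2$-respects the tree with probability at least $1/4$.
(b) In $\tO(m)$ time one can find $O(\log n)$ spanning trees such that, with high probability, each cut of value at most $\frac{17}{16}\lambda$ $2$-respects one of them.
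\end{lemma}

\begin{lemma}[Bhardwaj, Molina Lovett, and Sandlund~{\cite[Section 5]{BMS20}}]\label{sweep}
Given a tree $T$ on $V$ and a graph with at most $m'$ edges, $m'\ge n$, one can visit all edges $e$ of $T$ in $O(m'\log^2 n)$ time and $O(m')$ words, so that at $e$ a data structure holds $c(e,f)$ for all $f\ne e$. Reading a value, changing a value, or locating the smallest value takes $O(\log n)$ time.
\end{lemma}

The tree need not be a subgraph, since its edges can be added with weight zero. By removing minima one at a time and then restoring them, the sweep also lists all pairs below a threshold in $O(\log n)$ extra time per pair.

\begin{lemma}\label{sketch}
Let a graph $R$ with polynomially bounded integer weights arrive as a stream of $m$ edges, and let $q(x)=\sum_{uv}R(uv)(x_u-x_v)^2$. One pass can compute a graph whose quadratic form $\tilde q$ satisfies $q(x)/(1+\epsilon)\le\tilde q(x)\le q(x)$ with high probability, in either of the following senses:
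\begin{enumerate}
\item[(a)] for all $x\in\{0,1\}^V$ at once, with $\tO(n/\epsilon^2)$ memory and $O((m+n)\log^3 n)$ time~\cite{BK15,McGregor14};
\item[(b)] for any one fixed $x\in\mathbb{R}^V$, with $\tO(n/\epsilon)$ memory and polynomial time~\cite{CGP18,DGL25}.
\end{enumerate}
\end{lemma}

Both parts merge and resparsify pieces of the stream along a balanced binary tree. Rescaling makes the error one-sided.

\begin{lemma}[after Mukhopadhyay and Nanongkai~\cite{MN20}]\label{interest}
If $c(e,f)\le\frac54\lambda$, then $c(e\wedge f)\ge\frac38c(e)$. For each tree edge $e$ and each $\theta>0$, the edges $f$ with $c(e\wedge f)\ge\theta c(e)$ lie on at most $2/\theta$ paths of $T$.
\end{lemma}
\begin{proof}
Since $c(e),c(f)\ge\lambda$, we have $2c(e\wedge f)\ge c(e)-\lambda/4\ge\frac34c(e)$. For the second claim, consider the qualifying edges on one side of $e$ that have no qualifying edge beyond them. No tree path contains $e$ and two of them, so their values $c(e\wedge f)$ sum to at most $c(e)$. There are thus at most $1/\theta$ on each side, and we take the paths from $e$ to them.
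\end{proof}

\section{Cuts that Remain in Doubt after One Pass}\label{count}

We first split the weights of $G$ as $G=F+R$, where $F$ is stored and $R$ has the following property.

\begin{definition}
A graph $R$ is \emph{$k$-spread} if it is a sum of stars $R_v$, with $R_v$ centered at $v$, such that for every set $U$ of at most $k$ vertices, the edges of $R_v$ with their leaf in $U$ weigh no more in total than the other edges of $R_v$.
\end{definition}

\begin{algorithm}[H]
\caption{Split a Stream into $F$ and $R$}\label{split}
Each vertex $v$ keeps a table of neighbors and weights. The union of the tables is $F$.
\begin{enumerate}
\item When an edge $vu$ with $v<u$ arrives, add its weight to entry $u$ of the table of $v$.
\item If this table now has $4k$ entries, let $\theta$ be its $2k$-th largest weight. From each entry, of weight $x$ say, move weight $\min(x,\theta)$ to the output stream $R$. Delete the entries that become zero.
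\end{enumerate}
\end{algorithm}

\begin{lemma}\label{splitlemma}
Algorithm~\ref{split} uses $O(nk)$ words and $O(m\log n)$ time. The stream $R$ has at most $2m$ edges, has integer weights, and is $k$-spread.
\end{lemma}
\begin{proof}
Step 2 outputs $4k$ edges and deletes at least $2k$ entries, and each input edge creates at most one entry. This gives the resource bounds. The star output in step 2 has weights at most $\theta$, and at least $2k$ of its distinct leaves have weight exactly $\theta$. So it sends at most $k\theta$ into $U$ and at least $k\theta$ elsewhere. Let $R_v$ be the sum of the stars output at $v$.
\end{proof}

For the rest of this section, $G=F+R$ may have nonnegative real weights, $R$ is $k$-spread with $k\le n$, and $r$ is the cut function of $R$. Call a cut $S$ \emph{$\epsilon$-doubtful} if
\[
c(S)<\lambda+\epsilon\, r(S).
\]
Such a cut has $r(S)>0$ and $c(S)<\lambda/(1-\epsilon)$.

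Let $g_1,\dots,g_t$, with $t\ge5$, be edges that occur in this order on a path of a tree $T$. For $1\le i<t$, let $Z_i$ be the set of vertices between $g_i$ and $g_{i+1}$, and let $Z_0=Z_t$ hold the remaining vertices. These $t$ nonempty sets form a cycle, and each cut $(g_i,g_j)$ is an arc of it. An edge of $G$ is \emph{at $g_i$} if it joins $Z_{i-1}$ to $Z_i$. It is \emph{long} if it joins two distinct sets that are not adjacent on the cycle. Let $L$ be the total weight of the long edges. Call $g_i$ \emph{thin} if $3\le i\le t-2$ and at most $k$ vertices lie between $g_{i-2}$ and $g_{i+2}$.

\begin{proposition}\label{thin}
If $g_i$ is thin, the edges of $R$ at $g_i$ weigh at most $L$. If $g_i$ and $g_j$ are both thin, then $r(g_i,g_j)\le3L$.
\end{proposition}
\begin{proof}
Let $U=Z_{i-2}\cup\dots\cup Z_{i+1}$, so $|U|\le k$. An edge of $R$ at $g_i$ belongs to a star centered in $Z_{i-1}\cup Z_i$ and has its leaf in $U$. Hence these edges weigh no more than the edges from $Z_{i-1}\cup Z_i$ to $V\setminus U$, all of which are long. For the second claim, an edge that crosses $(g_i,g_j)$ is at $g_i$, at $g_j$, or long.
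\end{proof}

\begin{lemma}\label{doubt}
Suppose the nonzero values of $r$ lie in $[1,n^{O(1)}]$, and $1/n\le\epsilon\le1/30$. Then the number of $\epsilon$-doubtful cuts is
\[
O\!\left(nk+\frac{n^2}{k}\cdot\frac{\log n}{\log(1/\epsilon)}\right).
\]
\end{lemma}
\begin{proof}
Doubtful cuts have value below $\frac54\lambda$. By Lemma~\ref{trees}(a), it suffices to count those that $2$-respect a fixed tree $T$. Fewer than $n$ cross a single tree edge, so we count pairs.

Root $T$. Call a tree edge \emph{big} if more than $k$ vertices lie below it, and \emph{small} otherwise. A tree path has at most $2k$ small edges. By Lemma~\ref{interest}, only $O(nk)$ doubtful pairs contain a small edge.

The big edges form a rooted subtree with at most $n/k$ leaves. Split it at its root and branching vertices into $O(n/k)$ paths. Cut each path greedily into \emph{segments}, so that at most $k$ vertices lie between the first and last edge of a segment. More than $k$ vertices lie between the first edges of consecutive segments of a path, and all these vertex sets are disjoint. So there are $O(n/k)$ segments. Each has at most $k+1$ edges, so only $O(nk)$ pairs lie within one segment.

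Two distinct segments $P$ and $Q$ lie on a common tree path, because an inner vertex of a segment meets no other big edge. Number their edges $e_1,e_2,\dots$ and $f_1,f_2,\dots$ in one direction along this path. The pairs $(e_i,f_j)$ fall into fewer than $|P|+|Q|$ diagonals according to $i-j$. Over all $P$ and $Q$ there are $O(n^2/k)$ diagonals.

Suppose five doubtful cuts $S_1,\dots,S_5$ lie in this order on one diagonal. Their ten tree edges form a sequence $g_1,\dots,g_{10}$ with $S_i=(g_i,g_{i+5})$, in which $g_3$ and $g_8$ are thin. An edge of $G$ that joins two sets at cyclic distance $d$ crosses exactly $d$ of the five cuts. Therefore
\[
\sum_{i=1}^5c(S_i)\ \ge\ \frac12\sum_{i=1}^{10}c(Z_i)+L\ \ge\ 5\lambda+L.
\]
By Proposition~\ref{thin},
\[
r(S_3)\le 3L\le3\sum_{i=1}^5\bigl(c(S_i)-\lambda\bigr)<15\epsilon\max_i r(S_i).
\]
So a diagonal holds at most four doubtful cuts with the same value of $\lfloor\log_{1/(15\epsilon)}r(S)\rfloor$. There are $O(\log n/\log(1/\epsilon))$ such values.
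\end{proof}

\section{Minimum Cuts in Two Passes}\label{two}

The two terms of Lemma~\ref{doubt} balance at $k=\sqrt n$. With that much memory we can afford a polynomially small $\epsilon$, which removes the logarithm. Below, $c_F$ is the cut function of $F$.

\begin{algorithm}[H]
\caption{Minimum Cut in Two Passes}\label{mainalg}
Let $k=\lceil\sqrt n\,\rceil$ and $\epsilon=n^{-1/5}$.
\begin{enumerate}
\item In the first pass, run Algorithm~\ref{split} and feed $R$ to Lemma~\ref{sketch}(a), obtaining a cut function $\tilde r$. Also sparsify $G$ with error $0.01$, and apply Lemma~\ref{trees}(b) to the result. Call a cut \emph{eligible} if it $2$-respects one of these trees.
\item Put $\underline c=c_F+\tilde r$ and $\overline c=c_F+(1+\epsilon)\tilde r$. Find an eligible cut $S_0$ that minimizes $\overline c$, and let $\overline\lambda=\overline c(S_0)$.
\item List the eligible cuts $S$ with $\underline c(S)<\overline\lambda$.
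\item In the second pass, compute the exact values of $S_0$ and of the listed cuts. Return the best one.
\end{enumerate}
\end{algorithm}

Let $R^+=(1+\epsilon)R$ and $G^+=F+R^+$, with cut functions $r^+$ and $c^+$. Let $\lambda^+$ be the minimum cut value of $G^+$. The graph $R^+$ is again $k$-spread.

\begin{lemma}\label{list}
Suppose that $\epsilon\le1/60$, that every cut of value at most $1.05\lambda$ is eligible, and that $r/(1+\epsilon)\le\tilde r\le r$ on eligible cuts. Then $S_0$ or a listed cut is a minimum cut of $G$. Moreover, $\lambda\le\overline\lambda\le\lambda^+\le(1+\epsilon)\lambda$, and every listed cut is $2\epsilon$-doubtful in $G^+$.
\end{lemma}
\begin{proof}
On eligible cuts, $\underline c\le c\le\overline c\le c^+$. In particular $\lambda\le c(S_0)\le\overline\lambda$. If $\overline\lambda=\lambda$, then $S_0$ is minimum. Otherwise every minimum cut is listed.

A minimum cut of $G^+$ has value at most $\lambda^+\le(1+\epsilon)\lambda$ in $G$, so it is eligible. Hence $\overline\lambda\le\lambda^+$. For a listed cut $S$,
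\[
c^+(S)\le\underline c(S)+\bigl(1-(1+\epsilon)^{-2}\bigr)r^+(S)<\lambda^++2\epsilon\, r^+(S).\qedhere
\]
\end{proof}

\begin{theorem}\label{upper}
A minimum cut of a graph with polynomially bounded integer weights, and its value, can be found with high probability in two passes, $O(n^{3/2})$ words of memory, and $O(m\log^3 n)$ time.
\end{theorem}
\begin{proof}
Buffer the first $nk$ edges. If $m\le n^{7/5}$, run the algorithm of~\cite{BMS20} on the buffer; its memory is bounded by its running time. If $n^{7/5}<m\le nk$, take $F=G$ and $R=0$. Then step 2, performed by Lemma~\ref{sweep} on each tree, already finds a minimum cut within the stated bounds.

Now let $m>nk$, and run Algorithm~\ref{mainalg}, starting with the buffered edges. The hypotheses of Lemma~\ref{list} hold with high probability, so the output is correct. By Lemma~\ref{doubt} applied to $G^+$, the list has $O(n^{3/2})$ distinct cuts.

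Step 1 uses $O(nk)+\tO(n^{7/5})$ words and $O(m\log^3 n)$ time. The functions $\underline c$ and $\overline c$ are cut functions of graphs with $O(n^{3/2})$ edges. So Lemma~\ref{sweep} performs steps 2 and 3 in $O(n^{3/2}\log^2 n)$ time per tree. Cuts that cross one tree edge are evaluated by the simpler sweep of~\cite[Section 4]{BMS20}.

We store a cut as a tree and at most two of its edges. To avoid storing it again for another tree, root all trees at one vertex and give each vertex a random label of $O(\log n)$ bits. The fingerprint of a cut is the exclusive-or of the labels on the side without the root. This side is a subtree or the symmetric difference of two subtrees, so the fingerprint takes constant time after preprocessing. With high probability, distinct eligible cuts have distinct fingerprints, and a search tree detects repeats.

In step 4, read the stream in batches of $nk$ edges. For each batch and each tree, run the sweep and add the contribution of the batch to each cut stored with that tree. This takes $O(nk\log^3 n)$ time per batch and $O(nk)$ words.
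\end{proof}

\section{Minimum Cuts with Small Weights}\label{small}

When $W$ is small, we can evaluate many cuts with less than one word each. The algorithm of this section runs in polynomial time, which we do not optimize.

A \emph{grid} consists of \emph{rows} $e_1,\dots,e_a$ and \emph{columns} $f_1,\dots,f_b$, which are edges that occur in this order on a path of a tree $T$. Its entries are the values $c(e_i,f_j)$. Consider the vertices between $e_1$ and $e_a$ and the vertices between $f_1$ and $f_b$, where nothing lies between an edge and itself. The \emph{mass} $\nu$ of the grid is the total size of these two sets, so $a+b\le\nu+2$. Its \emph{cross weight} is the weight of the edges that join the two sets.

Take rows $e\le e'$ and columns $f\le f'$. Let $A$ lie between $e$ and $e'$, let $C$ lie between $f$ and $f'$, and let $w(A,C)$ be the weight of the edges joining them. Expanding each entry gives
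\begin{equation}\label{monge}
c(e,f)+c(e',f')-c(e,f')-c(e',f)=2w(A,C).
\end{equation}

\begin{lemma}\label{evaluate}
One pass determines all entries of an $a\times b$ grid of cross weight at most $D$, using $O(a+b+\min\{ab,D\})$ words.
\end{lemma}
\begin{proof}
Keep counters for the first row and the first column. For each gap between consecutive rows and each gap between consecutive columns, store the total weight joining the two gaps, if it is nonzero. The weights are integers, so at most $\min\{ab,D\}$ totals are stored. Equation~\eqref{monge} gives the other entries.
\end{proof}

\begin{lemma}\label{stairs}
Consider a region of a matrix with at most $n$ columns that meets row $i$ in an interval $[l_i,u_i]$, where $l_i$ and $u_i$ are nonincreasing. It can be partitioned into rectangles so that each row and each column meets $O(\log n)$ of them.
\end{lemma}
\begin{proof}
For a dyadic interval $J$ of columns, the rows with $J\subseteq[l_i,u_i]$ form an interval. Removing the rows that also contain the dyadic parent of $J$ leaves at most two intervals. Take their products with $J$.
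\end{proof}

\begin{lemma}\label{blocks}
Let $G$ be connected, with real edge weights in $[1,W]$, and let $\delta\le\lambda/16$. Suppose some pairs of edges of a tree $T$ are marked, each with $c(e,f)\le\lambda+\delta$. From $T$ and the marks alone, one can construct grids, called blocks, of total mass $\tO(n)$ that contain all but $\tO(n)$ marked pairs. Each block has at least two rows and two columns, and:
\begin{enumerate}
\item[(a)] its cross weight is at most $\delta$;
\item[(b)] any $t$ of its rows and columns, $5\le t\le10$, define a cycle of sets with $L\le40\delta$;
\item[(c)] it has $O(1+\nu W/\lambda)$ rows and columns, where $\nu$ is its mass.
\end{enumerate}
\end{lemma}
\begin{proof}
Root $T$ and use heavy-light decomposition to partition its edges into vertical paths, called heavy paths, so that any tree path shares edges with $O(\log n)$ of them. For two heavy paths, split each at its vertex closest to the other. This gives at most four pairs of subpaths, each lying on a common tree path. Within a heavy path, halve recursively and pair the two halves at each step. Every pair of tree edges now belongs to one pair of subpaths. Keep only the rows and columns that contain a marked pair, and call the resulting grids \emph{initial}. By Lemma~\ref{interest}, each tree edge occurs in $O(\log n)$ initial grids.

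We claim that each vertex $x$ counts toward the mass of $O(\log^3 n)$ initial grids. If $x$ lies between two edges of a heavy path $P$, the upper one is on the path from $x$ to the root. So there are $O(\log n)$ choices of $P$. Fix one, and let $y$ be its vertex closest to $x$. Only $O(\log n)$ grids within $P$ count $x$. If a grid on $P$ and another heavy path $Q$ counts $x$ between two edges of $P$, then it has a marked pair $(e,f)\in P\times Q$ whose tree path passes through $y$. Sort these pairs into $O(\log n)$ groups by the side of $y$ that contains $e$ and by $\lfloor\log_2c(e)\rfloor$. In one group, let $e^*$ be the edge $e$ closest to $y$. It lies on the tree path of every pair $(e,f)$ of the group, so
\[
c(e^*\wedge f)\ge c(e\wedge f)\ge\tfrac38c(e)\ge\tfrac3{16}c(e^*).
\]
By Lemma~\ref{interest}, the group involves $O(\log n)$ paths $Q$. This proves the claim.

In an initial grid, let $l_i$ be the first column with a mark in a row $i'\le i$, and let $u_i$ be the last column with a mark in a row $i'\ge i$. This region contains all marks. Partition it by Lemma~\ref{stairs}, and delete from each rectangle the rows and columns that have no mark in it. The rectangles have $\tO(n)$ rows, columns, and mass in total. So those with a single row or column hold $\tO(n)$ pairs. The other nonempty rectangles are the blocks.

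Each block is enclosed by two marked pairs $(e,f)$ and $(e',f')$ with $e<e'$ and $f<f'$. For them the left side of~\eqref{monge} is at most $2\delta$, which proves (a).

For any entry $(e,f)$ of a block, pick marks $(e,f')$ and $(e',f)$ in the block. By~\eqref{monge} and (a), $c(e,f)+c(e',f')\le2\lambda+4\delta$, so $c(e,f)\le\lambda+4\delta$. For rows $e<e'$ and columns $f<f'$, the inequality $c(S\setminus S')+c(S'\setminus S)\le c(S)+c(S')$ gives $c(e,e')+c(f,f')\le c(e,f)+c(e',f')$. Hence any two edges of a block define a cut of value at most $\lambda+8\delta$. Counting the contribution of each edge of $G$ now gives (b):
\[
2L=\sum_{i=1}^t\bigl(c(Z_{i-1}\cup Z_i)-c(Z_i)\bigr)\le8t\delta .
\]

For (c), the set $X$ between $e_i$ and $e_{i+2}$ has $|X|\ge2$ and $c(X)\le\frac32\lambda$. Summing weighted degrees gives $|X|\lambda\le c(X)+|X|^2W$, so $|X|\ge\lambda/(4W)$. The same holds for columns.
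\end{proof}

A row of a block is \emph{thin} if it is thin in the sequence of all rows of that block, and \emph{thick} otherwise. Columns are classified in the same way. A block has $O(1+\nu/k)$ thick rows and columns, since a vertex lies between $e_{i-2}$ and $e_{i+2}$ for at most four values of $i$.

\begin{algorithm}[H]
\caption{Minimum Cut with Small Weights}\label{smallalg}
Let $s$ be an integer with $1000\le s\le n$.
\begin{enumerate}
\item Run steps 1--3 of Algorithm~\ref{mainalg} with $k=s$ and $\epsilon=1/s$, taking $\tilde r$ from Lemma~\ref{sketch}(b). Keep a second, independent sketch of $R$ of the same kind. Do not store the list; recompute membership when needed.
\item For each tree and each power of two $\rho$, mark the pairs whose cut is listed and has $\tilde r\in[\rho,2\rho)$. Form the blocks of Lemma~\ref{blocks}.
\item Split each block into four grids, according to whether rows and columns are thin or thick. Discard the grid with thin rows and thin columns.
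\item In the second pass, evaluate $S_0$, the cuts that cross one edge of some tree, and the marked pairs outside the blocks. Find a smallest entry of each remaining grid. Return the best cut found.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{quarter}
With high probability, Algorithm~\ref{smallalg} returns a minimum cut and can be run in $\tO(ns+n\sqrt W/s)$ space.
\end{lemma}
\begin{proof}
There are polynomially many eligible cuts, and they do not depend on the sketch. So Lemma~\ref{list} applies with high probability, and $O(\log n)$ values of $\rho$ occur. A marked cut has $\rho\le r^+<3\rho$, and thus $c^+<\lambda^++\delta$ for $\delta=6\rho/s$. Since $\rho\le c^+\le2\lambda^+$, we have $\delta\le12\lambda^+/s$. Hence Lemma~\ref{blocks} applies to $G^+$, whose weights are at most $2W$, with $\delta=O(\lambda/s)$. Cross weights in $G$ are no larger than in $G^+$.

Take a thin row and a thin column, each with its two neighbors on both sides. Lemma~\ref{blocks}(b) and Proposition~\ref{thin} show that their cut has $r^+\le120\delta<\rho$. So step 3 discards no marked pair, and the output is correct.

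Each remaining $a\times b$ grid of a block of mass $\nu$ has one dimension $O(1+\nu/s)$. The other is both $O(\nu)$ and $O(1+\nu W/\lambda)$. Therefore
\begin{equation}\label{area}
ab=O\!\left(\nu+\frac{\nu^2W}{s\lambda}\right).
\end{equation}
Apply Lemma~\ref{evaluate} with $D=\delta$. As $\min\{x,y\}\le\sqrt{xy}$, it uses $O(\nu+\nu\sqrt W/s)$ words. The masses sum to $\tO(n)$, and everything else takes $\tO(ns)$ space.
\end{proof}

The second sketch gives a further saving. A thick row may carry much of $R$, so its entries are poorly known. Averaging $s$ rows reduces this error by a factor of $s$.

\begin{lemma}\label{fifth}
With high probability, Algorithm~\ref{smallalg} can also be run in $\tO\bigl(ns+n^2/s^2+n\sqrt{W/s^3}\bigr)$ space.
\end{lemma}
\begin{proof}
Grids with thick rows and thick columns get one counter per entry. Since $\nu\le n$, this takes $\sum O((1+\nu/s)^2)=\tO(n+n^2/s^2)$ words. By symmetry, it remains to treat a grid with $a$ thick rows and thin columns $f_1,\dots,f_b$. By~\eqref{area}, either $ab=O(\nu)$ and we again use counters, or $ab=O(\nu^2W/(s\lambda))$.

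In the latter case, form groups of $s$ consecutive rows. Use counters for the first group, the last group, and the fewer than $s$ rows left over. Let $M_t(j)$ be the average of $c(e,f_j)$ over the rows $e$ of group $t$.

We first estimate $M_t(j)-M_t(1)$. The contribution of $F$ is known. Let $x_e$ be the indicator vector of the vertices between $e$ and $f_1$, and let $\bar x$ be its average over the group. Let $y$ be the indicator vector of the vertices between $f_1$ and $f_j$. Since $q(x+y)-q(x)$ is affine in $x$, the contribution of $R$ is $q(\bar x+y)-q(\bar x)$.

Both $f_1$ and $f_j$ are thin. Applying Lemma~\ref{blocks}(b) and Proposition~\ref{thin} to them and their neighbors in the block gives $q(y)\le120\delta$. Next, $s^2q(\bar x)$ is the sum, over all ordered pairs $e,e'$ in the group, of the weight of the edges of $R$ that cross both $(e,f_1)$ and $(e',f_1)$. For $e=e'$ this weight is $O(\lambda)$. For $e\ne e'$, take the sequence formed by $e$, $e'$, and the five columns of the block centered at $f_1$. An edge that crosses both cuts is long or at $f_1$, so the weight is at most $80\delta$. Hence $q(\bar x)=O(\lambda/s)$, and $q(\bar x+y)\le2q(\bar x)+2q(y)=O(\lambda/s)$.

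These vectors do not depend on the second sketch. So it estimates every $M_t(j)-M_t(1)$ to within $\Delta=C\overline\lambda/s^2$, for a constant $C$. Let $J_t$ be the set of columns whose estimate is within $2\Delta$ of the smallest. It contains every minimizer of $M_t$, and each of its members is within $4\Delta$ of the minimum of $M_t$. Put
\[
l_t=\min\bigcup_{t'\le t+1}J_{t'},\qquad u_t=\max\bigcup_{t'\ge t-1}J_{t'}.
\]
By~\eqref{monge}, a later row minus an earlier row is nondecreasing in $j$. So the first minimizer of a row of group $t$ lies between the first minimizers of $M_{t+1}$ and $M_{t-1}$, and therefore in $[l_t,u_t]$. It suffices to evaluate this region. Partition it by Lemma~\ref{stairs}, treating each group as one row.

Consider a rectangle with groups $t_1,\dots,t_2$ and columns $j_1,\dots,j_2$. Use counters for its first two and last two groups. If other groups remain, there are $t'\le t_1+1$ and $t''\ge t_2-1$, with columns $j'\in J_{t'}$ and $j''\in J_{t''}$, such that $j'\le j_1$ and $j''\ge j_2$. Then
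\[
M_{t'}(j')+M_{t''}(j'')-M_{t'}(j'')-M_{t''}(j')\le8\Delta .
\]
Averaging~\eqref{monge} shows that the left side is at least twice the cross weight of the remaining part of the rectangle. So Lemma~\ref{evaluate} applies to that part with $D=4\Delta$.

The rectangles have $\tO(a)$ rows and $\tO(b)$ columns in total. By the Cauchy--Schwarz inequality, the grid costs $\tO(s(a+b)+\sqrt{\Delta ab})=\tO(s\nu+\nu\sqrt{W/s^3})$ words. Summing over the blocks completes the proof.
\end{proof}

Taking $s=\Theta(W^{1/4})$ in Lemma~\ref{quarter} and $s=\Theta(\max\{n^{1/3},W^{1/5}\})$ in Lemma~\ref{fifth} gives the first three upper bounds in~\eqref{main}.

\section{Lower Bounds}\label{lower}

The hard streams have three parts, written in this order by Carol, Alice, and Bob. The edges of Alice and Bob together single out one cut. The algorithm cannot identify that cut before it reads Carol's edges for the second and last time.

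\subsection{A Communication Problem}

There are $d\le3$ types of \emph{switches}. Each switch has a table of $\ell$-bit integers. The tables of one type have equal size and hold at least $N$ entries in total. There are also at least $N$ \emph{targets}. A target consists of one switch of each type, and all switches of one type lie in equally many targets.

The \emph{base distribution} makes the following independent choices.
\begin{itemize}
\item Each target $\tau'$ gets a uniform $\ell$-bit integer $z_{\tau'}$.
\item Each bit of each table gets a uniform \emph{flag} in $\{0,1\}$. The bit is $1$ if its flag is $1$, and uniform otherwise.
\item Each type gets a uniform \emph{pointer}, which selects one entry $X_j$ in the table of every switch $j$ of that type.
\item A position $h\in\{1,\dots,\ell\}$ and a target $\tau$ are chosen uniformly.
\end{itemize}
The \emph{read bit} of switch $j$ is the $h$-th most significant bit of $X_j$. The \emph{key} $y_j$ is the $\ell$-bit integer formed by the first $h-1$ bits of $X_j$, then the flag of the read bit, then zeros. Carol receives $z$, Alice receives the tables without flags, and Bob receives the pointers and keys.

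The \emph{planted distribution} is the same, except that before the keys are formed, the read bits of the $d$ switches of $\tau$ are set to $0$ and their flags to $1$. Define the \emph{state} of switch $j$ as $t_j=2(X_j-y_j)+1$. Then $|t_j|<2^{\ell+1}$. In the planted distribution, $t_j\le-1$ for the switches of $\tau$, and $t_j\ge1$ for all others.

\begin{lemma}\label{comm}
Let Carol, Alice, and Bob each write one part of a stream, in this order, from their own input and shared random bits. Run a two-pass algorithm with $B$ bits of memory on the stream. Suppose that under the planted distribution, $z_\tau$ can be recovered with probability at least $0.65$ from the output, $\tau$, the shared bits, and the inputs of Alice and Bob. Then $B=\Omega(N\ell)$.
\end{lemma}

The proof is in Appendix~\ref{game}.

\subsection{Encoding Switches in a Graph}

Let $s\ge2$ be a power of two, let $\Lambda=2^\ell\lceil\log_2n\rceil$, and let $H$ be a large integer fixed below. The frame of the graph is a cycle made of a \emph{top} and a \emph{bottom} path, with common left and right ends. Its vertices are \emph{hubs} and its edges are \emph{links}. We use several copies of this cycle, all sharing their left end. The targets correspond to the pairs of a top link and a bottom link of one copy.

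A \emph{plug} is an ordered pair $(p,p')$ of new vertices. Bob attaches each of them to a hub by an edge of weight $3H$. He \emph{lays} a plug along a subpath by attaching $p$ to its left end and $p'$ to its right end (sign $+1$), or the other way around (sign $-1$).

A \emph{coupling} of plugs $(p,p')$ and $(u,u')$, with amplitude $A$ and value $x$, $|x|<A$, consists of edges $pu'$ and $p'u$ of weight $A+x$, and edges $pu$ and $p'u'$ of weight $A-x$. To a cut with indicator vector $\chi$ it contributes
\begin{equation}\label{couple}
2x(\chi_p-\chi_{p'})(\chi_u-\chi_{u'})+A\cdot(\text{number of its edges that are cut}).
\end{equation}
We call the second term the \emph{baseline}. It does not depend on $x$.

Carol has one plug per link, which Bob lays along that link with sign $+1$. For each target $\tau'$ she couples the plugs of its two links, with amplitude $2^\ell$ and value $z_{\tau'}$. To the cut through these two links, her edges contribute $2z_{\tau'}$ plus a baseline.

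Each switch $j$ has a \emph{magnitude} $K_j$ and \emph{covers} a subpath of a top or bottom path. An edge of Alice \emph{spans} the links of that path between the hubs of its endpoints. We arrange that, apart from baselines, the switch contributes $2K_jX_j$ to the weight spanning each link it covers, and nothing elsewhere. There are two ways to do so.

A \emph{dense switch} has an $s\times s$ table $Y$, a magnitude $K$ divisible by $s^2$, and its own $s$ row plugs and $s$ column plugs. Let $\Phi$ be an $s\times s$ Hadamard matrix, so $\Phi\Phi^\top=sI$. Let $\xi_{\alpha\beta}$ be shared random signs. Alice couples row plug $a$ and column plug $b$ with amplitude $K\Lambda/s$ and value
\[
x_{ab}=\frac K{s^2}\sum_{\alpha,\beta}\xi_{\alpha\beta}Y_{\alpha\beta}\Phi_{\alpha a}\Phi_{\beta b}.
\]
By Hoeffding's inequality, $|x_{ab}|$ reaches the amplitude with probability at most $2e^{-(\log_2n)^2/2}$. Alice then uses the value $0$ instead; with probability $1-o(1)$ this happens nowhere. Given the pointer $(\alpha,\beta)$, Bob lays row plug $a$ with sign $\xi_{\alpha\beta}\Phi_{\alpha a}$ and column plug $b$ with sign $\Phi_{\beta b}$ along the covered subpath. By orthogonality, the first terms of~\eqref{couple} sum to $2KY_{\alpha\beta}$. The edges of the switch weigh $4K\Lambda s$ in total.

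\emph{Plain switches} come in \emph{windows} of $s$ consecutive links, with one switch covering each link. Each has a table of $s$ entries and one plug, laid along its link with sign $+1$. The window has $s$ further plugs. Alice couples the plug of a switch of magnitude $K$ with window plug $b$, using amplitude $K\Lambda$ and value $K$ times entry $b$. Bob lays the window plug named by the pointer along the whole window with sign $+1$. He attaches both vertices of every other window plug to the left end of the window. These couplings weigh $4K\Lambda s^2$ per window.

Bob knows the total baseline $b_g$ of Alice's edges that span a link $g$. He gives $g$ the weight $H-b_g+\sum_jK_j(1-2y_j)$, where $j$ ranges over the switches covering $g$. The \emph{load} of $g$, meaning its own weight plus the weight of Alice's edges that span it, is then
\[
H+\sum_{j\text{ covers }g}K_jt_j .
\]

We choose $H$ so that all links weigh at least $0.9H$ and the cut of $\tau$ has value below $3H$. A minimum cut then keeps each plug vertex with its hub and crosses exactly two links, both in one copy. The value of such a cut is the sum of the two loads, minus twice the weight of Alice's edges that span both links, plus Carol's contribution. If the cut of $\tau$ is minimum, the output therefore reveals $z_\tau$ in the sense of Lemma~\ref{comm}. No vertex pair occurs twice in the stream. Unused vertices are attached to a hub like plug vertices.

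\subsection{Two Constructions}

\begin{lemma}\label{lowerone}
There are constants $\gamma,C>0$ such that $\Sp(n,W)=\Omega(ns\ell)$ whenever $s\le\gamma n^{1/3}$ and $W\ge C\Lambda^2s^4$.
\end{lemma}
\begin{proof}
Both paths have $s^2$ links. Each link is covered by its own dense switch of magnitude $K=4\Lambda s^4$. The two types are top and bottom. Let $H$ be a large constant multiple of $\Lambda^2s^5$. No edge of Alice spans two links, and Carol's edges weigh at most $K$ per copy. The total load of any other pair of links exceeds that of $\tau$ by at least $2K$. So the cut of $\tau$ is the unique minimum.

To lower the weights, replace each hub by a clique on $s+1$ vertices with edges of weight $3H/s$. Divide each link and each attachment as evenly as possible among $s$ distinct vertex pairs. Splitting a clique costs at least $3H$, so the minimum cut is unchanged. All weights are now $O(\Lambda^2s^4)$.

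A copy has $O(s^3)$ vertices, $s^4$ targets, and $s^4$ table entries of each type. With $\Theta(n/s^3)$ copies, Lemma~\ref{comm} applies with $N=\Omega(ns)$.
\end{proof}

\begin{lemma}\label{lowertwo}
There are constants $\gamma,C>0$ such that $\Sp(n,W)=\Omega(ns\ell)$ whenever $s\le\gamma n^{1/2}$ and $W\ge C\Lambda^3s^5$.
\end{lemma}
\begin{proof}
The top path has $s$ links. The bottom path has $s$ windows of $s$ links. There are three types of switches:
\begin{enumerate}
\item a dense switch covering each top link, of magnitude $K_1=C_1\Lambda^2s^4$ for a large constant $C_1$;
\item a dense switch covering each window, of magnitude $K_2=4\Lambda s^3$;
\item a plain switch covering each bottom link, of magnitude $K_3=4\Lambda s^2$.
\end{enumerate}
A target consists of the three switches that cover its links. Let $H$ be a large constant multiple of $K_1\Lambda s$. All weights are $O(\Lambda^3s^5)$.

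Alice's edges in one window weigh $32\Lambda^2s^4$, and Carol's edges weigh at most $K_2$ per copy. So a cut through two links has value $2H+K_1\sigma\pm O(\Lambda^2s^4)$, where $\sigma$ is the sum of the states of its top links and the hidden constant does not depend on $C_1$. Let $t\le-1$ be the state of the top link of $\tau$. Cuts through this link and a bottom link have $\sigma=t$, and all others have $\sigma\ge t+1$. For large $C_1$, a minimum cut thus uses the top link of $\tau$ and some bottom link.

A bottom link outside the window of $\tau$ raises the load by at least $2K_2$, which exceeds all of Carol's weight in the copy. A wrong link inside the window raises the load by at least $2K_3$. Reaching it moves fewer than $s$ hubs across the cut, and each changes Carol's contribution by at most $4\Lambda s$, for a total below $K_3$. So the cut of $\tau$ is the unique minimum.

A copy has $O(s^2)$ vertices, $s^3$ targets, and $s^3$ table entries of each type. With $\Theta(n/s^2)$ copies, Lemma~\ref{comm} applies with $N=\Omega(ns)$.
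\end{proof}

We can now state the full result.

\begin{theorem}\label{final}
For $1\le W\le n^{O(1)}$,
\[
\Sp(n,W)=\tilde\Theta\Bigl(n\cdot\min\bigl\{W^{1/4},\ \max\{n^{1/3},W^{1/5}\},\ n^{1/2}\bigr\}\Bigr).
\]
For $n^3\le W\le n^{O(1)}$, we have $\Sp(n,W)=\Theta(n^{3/2}\log n)$.
\end{theorem}
\begin{proof}
The upper bounds are Theorem~\ref{upper} and Lemmas~\ref{quarter} and~\ref{fifth}. For the lower bounds, take $\ell=1$ and the largest admissible $s$ in Lemmas~\ref{lowerone} and~\ref{lowertwo}. This gives $\tilde\Omega(n\min\{W^{1/4},n^{1/3}\})$ and $\tilde\Omega(n\min\{W^{1/5},n^{1/2}\})$, whose maximum is the stated bound. If no $s$ is admissible, then $W$ is polylogarithmic, and the $\Omega(n)$ bound for connectivity in a constant number of passes~\cite{HRR99} suffices. For the last claim, apply Lemma~\ref{lowertwo} with $s=\Theta(\sqrt n)$ and $\ell=\lfloor\frac17\log_2n\rfloor$, so that $\Lambda^3s^5=o(n^3)$.
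\end{proof}

The first claim holds even if the algorithm outputs only the two sides of the cut. For $\ell=1$, build the whole graph twice on a shared hub, once with $z$ and once with $1-z$. The half that contains the minimum cut reveals $z_\tau$.

\section{Conclusion}\label{conclude}

The $O(m\log^3 n)$ bound of~\cite{Karger00,BMS20} can be met with two passes and $O(n^{3/2})$ words. For general polynomial weights, no two-pass algorithm uses asymptotically less memory, whatever its running time. Between this case and the unweighted one, the space complexity passes through the four ranges in~\eqref{main}.

Our results concern insertion-only streams and polynomially bounded weights. They do not improve the running time on a graph held in memory, and the algorithm for small weights is only shown to be polynomial. We leave open whether two passes and optimal space can be combined with linear time, and what the exact logarithmic factors are for small weights.

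\appendix
\section{Proof of Lemma~\ref{comm}}\label{game}

Fix the shared bits and the random bits of the algorithm so that the success probability is still at least $0.65$. Put $\eta=B/(N\ell)$. Let $m_1,m_2,m_3$ be the memory states after the three parts of the first pass. Let $m_4$ be the state after Carol's part of the second pass, and let $\Pi=(m_1,m_3,m_4)$.

Besides the base and planted distributions, we use the \emph{flagged} distribution. It is the base distribution conditioned on the $d$ read bits of $\tau$ having flag $1$. This event has probability $2^{-d}\ge1/8$, whatever the pointers, $h$, and $\tau$ are.

\subsection{Few Targets Are Exposed}

Let $\mathcal Z_\Pi$ be the set of inputs of Carol that take the initial state to $m_1$ and take $m_3$ to $m_4$. In all three distributions, $z$ is uniform and independent of the other choices, and $m_3$ depends on $z$ only through $m_1$. So given $\Pi$ and all other choices, $z$ is uniform on $\mathcal Z_\Pi$. These data also determine the guess for $z_\tau$.

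Call a target $\tau'$ \emph{exposed} if $z_{\tau'}$ takes one value on more than $0.6$ of $\mathcal Z_\Pi$. The success probability is at most $0.6$ plus the probability that $\tau$ is exposed.

By Fano's inequality, an exposed coordinate has entropy at most $0.971+0.4\log_2(2^\ell-1)\le0.98\ell$ on $\mathcal Z_\Pi$. Conditioning on $\Pi$ lowers the entropy of $z$ by at most $3B$. By subadditivity of entropy, the expected number of exposed targets is at most $150B/\ell$. In the base distribution, $\tau$ is independent of $\Pi$, so it is exposed with probability at most $150\eta$. In the flagged distribution this probability is at most $1200\eta$.

\subsection{Planting Goes Unnoticed}

Work in the base distribution. Let $\beta=(\beta_1,\dots,\beta_d)$ be the read bits of $\tau$. Let $\Gamma$ consist of $z$, all flags, the pointers, $h$, $\tau$, and all table bits in positions before $h$. We claim that
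\begin{equation}\label{info}
I(m_2;\beta\mid\Gamma)\le\eta .
\end{equation}

Group the table bits by position and type, and order the groups by position first. Each group has at least $N$ bits. Let $I_{h,i}$ be the mutual information between $m_2$ and group $(h,i)$, given $z$, the flags, and the earlier groups. By the chain rule, $\sum_{h,i}I_{h,i}\le B$.

Given the flags, all table bits are independent. So under the same conditioning, a uniformly chosen bit of group $(h,i)$ has mutual information at most $I_{h,i}/N$ with $m_2$. For fixed $h$, the bit $\beta_i$ is such a bit, because the pointers and $\tau$ are uniform and independent of $z$, the tables, and the flags. By independence again, conditioning on all earlier groups, rather than only on the bits in $\Gamma$ and $\beta_1,\dots,\beta_{i-1}$, cannot decrease this information. Summing over $i$ and averaging over $h$ gives~\eqref{info}.

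Let $E$ be the event that the flags of all bits of $\beta$ are $0$. It is determined by $\Gamma$ and has probability at least $1/8$. Given $E$, the vector $\beta$ is uniform and independent of $\Gamma$, so $I(\beta;m_2,\Gamma\mid E)\le8\eta$. For each value of $\beta$, the conditional law of $(m_2,\Gamma)$ thus has divergence at most $64\eta$ from its law given $E$ alone. By Pinsker's inequality, the laws for $\beta=(1,\dots,1)$ and $\beta=(0,\dots,0)$ are within total variation distance $10\sqrt\eta$.

From $(m_2,\Gamma)$, raise the flags of $\beta$ to $1$, form Bob's input, and compute $(\Pi,\tau)$. For $\beta=(1,\dots,1)$ this gives the law of $(\Pi,\tau)$ in the flagged distribution. For $\beta=(0,\dots,0)$ it gives the law in the planted distribution. Hence in the planted distribution, $\tau$ is exposed with probability at most $1200\eta+10\sqrt\eta$. We conclude that
\[
0.65\le0.6+1200\eta+10\sqrt\eta ,
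\]
so $\eta=\Omega(1)$ and $B=\Omega(N\ell)$. \qed

\end{document}
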